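# The holonomy groupoid of a Lie algebroid: sharp smoothness, and Lie's third theorem for sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joshi and Villatoro attached a holonomy groupoid Hol(A) to every Lie algebroid A and showed that it is smooth along each leaf. We correct their formula for its Lie algebroid, determine exactly when Hol(A) is a Lie groupoid, and prove a converse to their theorem on terminal integrations. We then show that all source fibres of Hol(A) are homogeneous spaces of one regular Lie group with Lie algebra Γ_c(A). In particular, the compactly supported sections of every Lie algebroid, integrable or not, integrate to a Lie group.

## 1. Known and new results

Let $A\to M$ be a Lie algebroid with anchor $\rho$.

### Known results

Let $SZ(A)$ be the set of values of sections that lie pointwise in the centres of the isotropy Lie algebras. The main results stated in [JV] are:

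1. $\operatorname{Hol}(A)|_L$ is a Lie groupoid for every leaf $L$ (Theorem 6.8). This is the analogue of Debord's theorem for singular foliations [D].
2. Its Lie algebroid is $A_L/SZ(A)_L$, and $\operatorname{Hol}(A)$ is a Lie groupoid if $SZ(A)$ has constant rank (Theorem 6.13 and Corollary 6.20).
3. If $SZ(A)=0$, then $\operatorname{Hol}(A)$ is a *terminal* integration of $A$: every source-connected integration has a unique morphism to it inducing the identity of $A$ (Theorem 6.21).

Both assertions in (2) are false as stated; see Example 4. We do not use (1)–(3). The later paper [TZ] treats a different object, a topological holonomy groupoid of a singular subalgebroid relative to a chosen local integration.

If $A$ is integrable, its sections are integrated by the Lie group of bisections (Rybicki [R], Schmeding–Wockel [SW1]). For general $A$ over a compact base, Nair and Romeo [NR] construct a *local* Lie group of bisections, and globalize it when the local groupoid is globalizable. For the algebroid $TM\oplus_\omega\mathbb R$ of a closed 2-form, the problem is governed by the "primary periods" of [SW2], where an example with non-zero primary periods is asked for.

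### New results

Call a local section $z$ *central* if $[z,\eta]=0$ for all local sections $\eta$. The Leibniz rule then gives $\rho(z)=0$. Put
$$Z_x=\{z(x): z\text{ is a central section defined near }x\},\qquad Z=\bigcup_xZ_x\subset SZ(A).$$

**Theorem A.** *Let $N\subset M$ be a leaf or an open union of leaves. Then $\operatorname{Hol}(A)|_N$, with its quotient diffeology, is a Lie groupoid if and only if $\dim Z_x$ is locally constant on $N$. In that case its Lie algebroid is $A_N/Z_N$. The condition holds on every leaf, and also on an open dense union of leaves.*

**Theorem B.** *The following are equivalent:*

1. *$Z=0$;*
2. *the isotropy Lie algebras have trivial centre on a dense subset of $M$;*
3. *$\operatorname{Hol}(A)$ is a Lie groupoid integrating $A$;*
4. *$A|_U$ has a terminal source-connected integration for every open $U\subset M$.*

Let $P$ be the group of time-dependent compactly supported sections under the flow product, and let $\mathbb G$ be its quotient by homotopy. Both are defined in §2. The next theorem has no hypothesis on $A$.

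**Theorem C.**

1. *$\mathbb G$ is a connected, simply connected, regular Lie group. Its Lie algebra of right-invariant vector fields is $\Gamma_c(A)$.*
2. *$\mathbb G$ acts smoothly on $A$ and $M$, and $\operatorname{Hol}(A)$ is a diffeological quotient of the action groupoid $\mathbb G\ltimes M$. For each $x$, the resulting map from $\mathbb G$ to the source fibre of $\operatorname{Hol}(A)$ at $x$ is a surjective submersion. It identifies this fibre with $\mathbb G/\mathbb G_x$, where $\mathbb G_x$ is a closed Lie subgroup with Lie algebra $\{\eta:\eta(x)\in Z_x\}$.*

For compact $M$, the group $\mathbb G$ is a Fréchet–Lie group, regular in Milnor's sense. For general $M$ we use the convenient calculus of [KM].

Thus Lie's third theorem, which fails for Lie algebroids [CF], always holds for their algebras of compactly supported sections. For example, it holds for the compactly supported 1-forms on any Poisson manifold.

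To my knowledge, the following are new: the formula, the criterion and the generic smoothness in Theorem A; the implication (4)⇒(1) in Theorem B; and Theorem C for general $A$.

## 2. Conventions and standard facts

The manifold $M$ is Hausdorff and second countable. Arrow manifolds may be non-Hausdorff and may have components of different dimensions. Source and target are written $\mathsf s,\mathsf t$. Source fibres are automatically Hausdorff, because the diagonal of $\mathsf s^{-1}(x)$ is given by the closed conditions $\mathsf tg=\mathsf tg'$ and $g^{-1}g'=1_x$.

### Paths

Let $P$ be the set of smooth time-dependent sections $(\alpha_t)_{t\in[0,1]}$ supported in a compact set. A *smooth family* in $P$ or $\Gamma_c(A)$ is jointly smooth and is, locally in the parameter, supported in a fixed compact set.

Each $\alpha\in P$ has a flow $\Phi^t_\alpha$ by automorphisms of $A$, determined by $\partial_t(\Phi^t_\alpha)_*\eta=[(\Phi^t_\alpha)_*\eta,\alpha_t]$. Write $\Phi_\alpha=\Phi^1_\alpha$. The *flow product* of [DK, JV],
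$$(\alpha\bullet\alpha')_t=\alpha_t+(\Phi^t_\alpha)_*\alpha'_t,$$
makes $P$ a group. Its operations preserve smooth families, and $\Phi_{\alpha\bullet\alpha'}=\Phi_\alpha\Phi_{\alpha'}$.

A smooth family $\alpha(t,s)$ has a unique *complement* $\beta(t,s)$, defined by
$$\partial_t\beta-\partial_s\alpha=[\beta,\alpha],\qquad\beta(0,s)=0.\tag{2.1}$$
The family is a *homotopy* if $\beta(1,s)$ is the zero section for all $s$. We use two identities from [JV, Appendices B and D]:

- **(P1)** The complement of $\alpha\bullet\alpha'$ is $\beta+(\Phi^t_\alpha)_*\beta'$.
- **(P2)** Homotopic paths have the same time-one flow.

Reparametrizing $s$ shows that homotopy is an equivalence relation. By (P1), the classes $[\alpha]$ form a group $\mathbb G$. Its *plots* are the maps that are locally of the form $u\mapsto[\alpha_u]$ for a smooth family $\alpha_u$.

### Holonomy

A *slice* through $x$ is a submanifold $S$ transverse to the leaves with $T_xM=T_xS\oplus\rho(A_x)$. Put $A_S=\rho^{-1}(TS)$.

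By [JV, §3], each germ $\Psi$ at $x$ of a local automorphism of $A$ has a class $\langle\Psi\rangle_x$ in a groupoid $\operatorname{HT}(A)$ over $M$, compatibly with composition. This class is a unit if and only if, for one (equivalently, every) slice $S$ through $x$,
$$\Psi|_{A_S}=\Phi_\varepsilon|_{A_S}\ \text{ near }x,\quad\text{for some }\varepsilon\in P\text{ with }\varepsilon_t(x)=0\text{ for all }t.$$
The groupoid $H=\operatorname{Hol}(A)$ consists of the classes $\operatorname{hol}(\alpha,x)=\langle\Phi_\alpha\rangle_x$. Its plots are locally of the form $u\mapsto\operatorname{hol}(\alpha_u,x_u)$, with $\alpha_u$ and $x_u$ smooth in $u$.

### Charts

Let $X$ be a diffeological space and $U$ a manifold. Call a smooth injection $j:U\to X$ a *chart* if, for every plot $f$, the set $f^{-1}(j(U))$ is open and $j^{-1}f$ is smooth on it.

If charts cover $X$, they form an atlas, and the plots of $X$ are exactly the smooth maps into the resulting manifold. This also holds for open subsets $U\subset\Gamma_c(A)$, since the convenient calculus tests openness and smoothness on smooth curves.

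### The local groupoid

Fix a linear connection on $A$. The *geodesic* $a(t)$ starting at $a\in A$ is the curve that is parallel along its base path $\gamma$ and satisfies $\gamma'=\rho(a(t))$. We use the following facts from [CMS]; see also [CF].

- **(L1)** A neighbourhood $G\subset A$ of the zero section is a local Lie groupoid integrating $A$. The units are the $0_x$, the source is the bundle projection, and $\mathsf t(a)=\gamma(1)$. The right Maurer–Cartan form $\theta$ satisfies $\theta(\partial_t(ta))=a(t)$.
- **(L2)** Morphisms of Lie algebroids integrate to morphisms of local Lie groupoids, uniquely near the units.
- **(L3)** Conjugation by a local bisection $\sigma$ induces a local automorphism $\operatorname{Ad}_\sigma$ of $A$. Say that $\alpha$ *generates* a path $\sigma_t$ of local bisections if $\sigma_t(y)$ is the flow line from $0_y$ of the right-invariant field $\alpha^R$. In that case $\operatorname{Ad}_{\sigma_t}=\Phi^t_\alpha$.

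By (L1), local bisections are particular local sections of $A$. Fix a fibrewise convex open neighbourhood $V\subset G$ of the zero section, and call its elements *small*. Choose it so that products of at most twenty small arrows and their inverses are defined whenever composable and obey the groupoid identities. We will shrink $V$ finitely many times.

## 3. The kernel of holonomy

The idea of comparing trivial holonomy with bisections that have trivial adjoint action is due to [JV].

**Lemma 1.** *The class $\langle\Psi\rangle_x$ is a unit if and only if $\Psi=\operatorname{Ad}_\tau$ near $x$ for a local bisection $\tau$ with $\tau(x)=0_x$.*

*Proof.* Fix a slice $S$ through $x$.

Suppose $\tau(x)=0_x$. Trivialize $A$ near $x$, and choose a local retraction $\pi$ onto $S$ with $\ker d\pi_x=\rho(A_x)$. Put $\tau'=\tau\circ\pi$ in this trivialization. The derivative of $\mathsf t\circ(t\tau')$ at $x$ is $1+tD$, where $D=\rho_x\,d\tau_x\,d\pi_x$ satisfies $D^2=0$. Hence the sections $t\tau'$, $t\in[0,1]$, are local bisections on a common neighbourhood of $x$.

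Their generator vanishes at $x$. Cutting it off gives $\varepsilon\in P$ with $\Phi_\varepsilon=\operatorname{Ad}_{\tau'}$ near $x$. For $a\in A_y$, the vector $\operatorname{Ad}_\tau(a)$ depends only on $a$, $\tau(y)$ and $d\tau_y(\rho a)$. So $\operatorname{Ad}_\tau=\operatorname{Ad}_{\tau'}$ on $A_S$, and $\langle\operatorname{Ad}_\tau\rangle_x$ is a unit.

Conversely, suppose $\Psi=\Phi_\varepsilon$ on $A_S$, with $\varepsilon_t(x)=0$. The flow of $\varepsilon^R$ fixes $0_x$, so near $0_x$ it exists up to time one. By (L3), $\Phi_\varepsilon$ has the required form. Replacing $\Psi$ by $\Phi_\varepsilon^{-1}\Psi$, we may assume that $\Psi$ is the identity on $A_S$.

Integrate $\Psi$ to a local morphism $F$ near $0_x$. The map $\mathsf t:\mathsf s^{-1}(S)\to M$ is a submersion near $0_x$, so it has a local section $g$ with $g(x)=0_x$. For the same reason, $G_S=\mathsf s^{-1}(S)\cap\mathsf t^{-1}(S)$ is near $0_x$ a local Lie groupoid with algebroid $A_S$. By (L2), $F$ is the identity on $G_S$ near $0_x$.

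Define $\tau(y)=F(g(y))\,g(y)^{-1}$. This is a local bisection through $0_x$, covering the base map of $\Psi$. For an arrow $k:y\to y'$ near $0_x$, the arrow $g(y')^{-1}kg(y)$ lies in $G_S$ and is fixed by $F$. Therefore $F(k)=\tau(y')k\tau(y)^{-1}$, so $\Psi=\operatorname{Ad}_\tau$. ∎

For small $g$, put $h(g)=\langle\operatorname{Ad}_\sigma\rangle_{\mathsf sg}$, where $\sigma$ is a local bisection through $g$. By Lemma 1 this does not depend on $\sigma$. It is therefore multiplicative.

**Lemma 2.** *After shrinking $V$, the following hold.*

1. *A small local section $\sigma$ is a bisection with $\operatorname{Ad}_\sigma=\mathrm{id}$ if and only if it is central. In that case the path $t\sigma$ is generated by the time-independent section $\sigma$.*
2. *For small $g$, the arrow $h(g)$ is a unit if and only if $g\in Z$.*

*Proof.* We first show that a small $a$ with $\mathsf t(a)=\mathsf s(a)$ has $\rho(a)=0$. This is a period-bounding argument, as in [CF, D]. In local coordinates the geodesic equations are $\gamma'=\rho(\gamma)a$ and $a'=-\Gamma(\gamma)(\gamma',a)$. For initial values near a given $0_x$ they give
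$$|\gamma''|\le C|a(t)|\,|\gamma'|\le\tfrac14|\gamma'|\qquad(0\le t\le1).$$
By Gronwall's inequality, $|\gamma'(t)-\gamma'(0)|\le\frac12|\gamma'(0)|$. Hence $|\gamma(1)-\gamma(0)|\ge\frac12|\rho(a)|$, which proves the claim.

(1) Either condition now implies $\rho(\sigma)=0$, so assume this. The geodesics starting at the $\sigma(y)$ are constant. By (L1), $t\sigma$ is a path of local bisections generated by $\sigma$. By (L3), $\operatorname{Ad}_\sigma=e^{-T}$, where $T=[\sigma,\cdot]$ is a bundle endomorphism.

The map $T_y$ sends $A_y$ into $\ker\rho_y$. On $\ker\rho_y$ it is the isotropy bracket with $\sigma(y)$. Isotropy brackets are locally bounded, since they are given by the structure functions of a local frame. So, for $V$ small enough, all eigenvalues of $T_y$ have modulus less than $2\pi$. The entire function $(1-e^{-\lambda})/\lambda$ does not vanish at such eigenvalues. Therefore $e^{-T}=1$ if and only if $T=0$.

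(2) If $g\in Z$ is small, a central section through $g$ is small near $\mathsf sg$, and (1) applies. Conversely, suppose $h(g)$ is a unit, and let $\sigma$ be a local bisection through $g$. By Lemma 1, $\operatorname{Ad}_\sigma=\operatorname{Ad}_\tau$ with $\tau(\mathsf sg)=0$. Then $\sigma\tau^{-1}$ passes through $g$ and has trivial adjoint action. By (1), it is central near $\mathsf sg$. ∎

**Lemma 3.** *The map $h$ takes values in $H$ and is smooth. If $f$ is a plot of $H$ with $f(u_0)=h(g_0)$, then near $u_0$ we have $f=h\circ g$ for a smooth map $g$ into $V$ with $g(u_0)=g_0$.*

*Proof.* Locally in $a\in V$, extend the geodesics $a(t)$ to a smooth family $\alpha_a\in P$. By (L1), the flow line of $\alpha_a^R$ from $0_{\mathsf sa}$ is $ta$. By (L3), $h(a)=\operatorname{hol}(\alpha_a,\mathsf sa)$. This proves the first assertion.

Now write $f(u)=\operatorname{hol}(\alpha_u,x_u)$. By Lemma 1, $\Phi_{\alpha_{u_0}}=\operatorname{Ad}_\sigma$ near $x_{u_0}$ for some local bisection $\sigma$ through $g_0$.

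The family $\alpha_u\bullet\alpha_{u_0}^{-1}$ vanishes at $u_0$. So, for $u$ near $u_0$, its right-invariant flow exists up to time one near the unit at $\mathsf tg_0$. It yields local bisections $\kappa_u$, smooth in $u$, with $\kappa_{u_0}=0$. Then $\Phi_{\alpha_u}=\operatorname{Ad}_{\kappa_u\sigma}$ on a fixed neighbourhood of $x_{u_0}$. Take $g(u)=(\kappa_u\sigma)(x_u)$. ∎

## 4. Proof of Theorem A

The set $Z$ is invariant under every $\Phi_\alpha$, so $\dim Z_x$ is constant along leaves. This function is also integer-valued, bounded and lower semicontinuous. Hence the points near which it is constant form an open dense set. That set is invariant under the flows, so it is a union of leaves.

**Necessity.** Suppose $N$ is open and $H_N=H|_N$ is a manifold. By Lemma 3, the smooth map $h:V\cap A_N\to H_N$ has a local section through every point of its domain. It is therefore a submersion. By Lemma 2, its fibre through $0_x$ is $V\cap Z_x$. So $\dim Z_x$ is locally constant.

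**Sufficiency.** Suppose $\dim Z_x$ is locally constant on $N$. Then $Z_N$ is a smooth subbundle of $A_N$, locally spanned by restrictions of central sections. Choose a complement $C$.

The map $\mu(c,z)=c\cdot z$ is defined near the zero section of $C\oplus Z_N=A_N$. It preserves fibres, and its derivative along the zero section is the identity. So it is a diffeomorphism from a neighbourhood $W$ of the zero section, consisting of small pairs, onto an open subset of $V\cap A_N$.

Choose an open neighbourhood $C_0\subset C$ of the zero section with the following property. If $c,c'\in C_0$ have the same source and target, then $c^{-1}c'$ is small, and $(c,c^{-1}c')\in W$ whenever $c^{-1}c'\in Z$. We claim that $h|_{C_0}$ is a chart of $H_N$.

- Suppose $h(c)=h(c')$. By Lemma 2, $z=c^{-1}c'$ lies in $Z$. Then $\mu(c,z)=\mu(c',0)$, so $c=c'$.
- Let $f$ be a plot of $H_N$ with $f(u_0)=h(c_0)$. Lemma 3 gives a lift $g(u)$ through $c_0$. It is smooth into $A_N$, because leaves are initial submanifolds. Write $g(u)=\mu(c(u),z(u))$. Near $u_0$ we have $c(u)\in C_0$ and $f(u)=h(c(u))$.

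The translations $k\mapsto\operatorname{hol}(\alpha,\mathsf tk)\,k$ are bijections of $H_N$ that preserve plots, as do their inverses. The translates of our chart cover $H_N$, so $H_N$ is a manifold. In these charts $\mathsf s$ is a bundle projection. The groupoid operations preserve plots and are therefore smooth.

Thus $H_N$ is a Lie groupoid. It is source-connected, by the paths $r\mapsto\operatorname{hol}(r\alpha,x)$. In our coordinates the local morphism $h$ is $(c,z)\mapsto c$. It therefore induces a surjective morphism $A_N\to\operatorname{Lie}(H_N)$ with kernel $Z_N$. ∎

**Example 4 ($Z$ cannot be replaced by $SZ(A)$).** Let $A\to\mathbb R$ have a frame $e,f$ with
$$\rho(e)=x^2\partial_x,\qquad\rho(f)=0,\qquad[e,f]=xf.$$
The isotropy algebra is $\mathbb Rf$ for $x\ne0$, and it is abelian of dimension two at $0$. Hence $SZ(A)=\mathbb Rf$ has constant rank one.

The central sections are the $vf$ with $x^2v'+xv=0$, that is, locally $v=c/x$. Thus $Z_x=\mathbb Rf$ for $x\neq0$, whereas $Z_0=0$. By Theorem A, the holonomy group at $0$ has dimension two, and $\operatorname{Hol}(A)$ is not a Lie groupoid. This contradicts [JV, Theorem 6.13 and Corollary 6.20].

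One can also see directly that $f$ has non-trivial holonomy. If $\varepsilon_t(0)=0$, then $[e,\varepsilon_t]$ is divisible by $x^2$, so $(\Phi_\varepsilon)_*e\equiv e\pmod{x^2}$. But the time-one flow of $cf$ sends $e$ to $e+cxf$.

The step that fails is [JV, Lemma 6.4]: a bisection with values in the isotropy centres need not act trivially on $A$. Remark 6.11 of [JV] does mention sections that commute with all sections, but their definition and proofs use the pointwise condition.

## 5. Proof of Theorem B

**(1)⇔(3)** follows from Theorem A, and **(2)⇒(1)** follows by continuity.

**(1)⇒(2).** Suppose the isotropy centres are non-zero throughout some non-empty open set. Shrink it so that $\rho$ has constant rank and the centres form a subbundle. By the local splitting theorem [F], $A$ is locally isomorphic to $A_S\times T\mathbb R^k$. Here $A_S$ has zero anchor, since $\rho$ has constant rank. A non-zero section of the centre of $A_S$, extended constantly along $\mathbb R^k$, is central. So $Z\neq0$.

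In particular, (1) and (2) are equivalent to $SZ(A)=0$.

**(1)⇒(4).** This is the argument of [JV]. Condition (1) passes to open subsets, so take $U=M$. Let $T$ be a source-connected integration, identified with $G$ near the units by (L2).

By Lemma 1, the formula $g\mapsto\langle\operatorname{Ad}_\sigma\rangle_{\mathsf sg}$, with $\sigma$ a local bisection through $g$, defines a morphism $T\to\operatorname{HT}(A)$. It equals $h$ near the units. Every neighbourhood of the units generates $T$, so this morphism takes values in $H$ and is smooth. It induces the identity of $A$. It is the only such morphism, because $T$ is source-connected.

**(4)⇒(1).** Suppose $Z\neq0$. After restricting to an open set, we may assume that $A$ has a nowhere vanishing central section $z$. Let $T$ be any source-connected integration. We show that $T$ is not terminal. Shrink $V$ and identify it with a neighbourhood of the units of $T$.

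Every local central section $w$ exponentiates to a local bisection $\exp w$ of $T$ with trivial adjoint action. The germs at $x$ of these bisections form an abelian group $\mathcal E_x$. Conjugation by local bisections permutes the groups $\mathcal E_x$. Lemma 2 gives:

$(*)$ If $\sigma\in\mathcal E_x$ and $\sigma(x)\in V$, then $\sigma=\exp w=w$ for a small central germ $w$.

We construct a wide normal subgroupoid $K\neq M$ of $T$ that lies in the isotropy, is a union of images of local bisections, and meets some neighbourhood $V'$ of the units only in $M$.

*Case 1: some $\mathcal E_x$ has an element of order two.* Put
$$K=\{\sigma(y):y\in M,\ \sigma\in\mathcal E_y,\ \sigma^2=1\},\qquad V'=\tfrac12V.$$
A non-trivial germ takes non-trivial values, so $K\neq M$. If $\sigma^2=1$ and $\sigma(y)\in V'$, then $(*)$ gives $\sigma=w$ with $2w=0$. So $K\cap V'=M$.

*Case 2: no $\mathcal E_x$ has an element of order two.* Then $\exp$ is injective on central germs. Indeed, suppose $w\neq0$ and $\exp w=1$. Since $\exp(2^{-k}w)\neq1$ for large $k$, the least $k$ with this property gives an element of order two.

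Choose a fibre metric and put
$$K=\{\exp(nz)(y):n\in\mathbb Z,\ y\in M\},\qquad V'=\{a\in V:|a|<|z(\mathsf sa)|\}.$$
Conjugation by $\exp z$ induces the identity of $A$, so it is the identity of $T$. Hence $K$ is normal. If $\exp(nz)(y)\in V'$, then $(*)$ and injectivity give $nz(y)\in V'$, so $n=0$. Thus $K\cap V'=M$ and $K\neq M$.

In both cases the projection $T\to T/K$ is injective on every open set $O$ with $O^{-1}O\subset V'$. Such sets cover $T$. The resulting transition maps are locally right multiplications by local bisections in $K$. So $T/K$ is a Lie groupoid and the projection is a local diffeomorphism (compare [GL]). In particular, $T/K$ integrates $A$.

If $T$ were terminal, its identity would factor through $T/K$. This is impossible because $K\neq M$. ∎

**Remark.** One cannot take only $U=M$ in (4). Let $A=TS^1\ltimes E$, where $E$ is the flat line bundle with holonomy $2$. Then $Z=E\neq0$. The source-simply-connected integration has isotropy group $\mathbb Z\ltimes\mathbb R$. A discrete normal subgroup centralizes $\mathbb R$, so it lies in $\mathbb R$. It is invariant under halving, so it is trivial. Hence $A$ has only one source-connected integration, which is terminal.

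## 6. Vanishing of periods

The next proposition is the key to Theorem C. Its pointwise analogue is false: the vectors whose constant $A$-paths are null-homotopic form the monodromy groups that obstruct integrability in [CF].

**Proposition 5.** *Let $z\in\Gamma_c(A)$ be central. If the constant path $z\in P$ is homotopic to $0$, then $z=0$.*

*Proof.* Let $\alpha(t,s)$ be a homotopy with $\alpha(t,0)=0$ and $\alpha(t,1)=z$, and let $\beta$ be its complement. Fix $x\in M$, and let $L$ be its leaf.

*Step 1: pass to a source fibre of the holonomy groupoid.* By Theorem A, $H_L$ is a Lie groupoid integrating $A_L/Z_L$. Its source fibre at $x$ is a connected principal bundle over $L$. Let $Q$ be the universal cover of this fibre, and let $p:Q\to L$ be induced by $\mathsf t$. Then $Q$ is a finite-dimensional paracompact manifold.

Right-invariant vector fields define an action of $A_L$ on $Q$. The action algebroid $E=p^*A_L$ is transitive, its isotropy is the abelian bundle $p^*Z_L$, and $p^*:\Gamma(A)\to\Gamma(E)$ preserves brackets.

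The bracket of $E$ induces a flat connection on $p^*Z_L$. Since $Q$ is simply connected, parallel sections identify this bundle with $Q\times Z_x$. A splitting of the anchor then gives $E=TQ\oplus(Q\times Z_x)$ with
$$[(X,a),(Y,b)]=\big([X,Y],\ Xb-Ya+\omega(X,Y)\big).$$
Here $\omega\in\Omega^2(Q;Z_x)$ is closed, by the Jacobi identity. The section $p^*z$ is parallel, so it is the constant $(0,z(x))$.

*Step 2: express $z(x)$ as a period.* Write $p^*\alpha=(X,a)$ and $p^*\beta=(Y,b)$. Equation (2.1) becomes
$$\partial_tY-\partial_sX=[Y,X],\qquad\partial_tb-\partial_sa=Ya-Xb-\omega(X,Y).\tag{6.1}$$

On a Lie groupoid, a time-dependent right-invariant field is complete when its anchor is complete [CF]. So $X$ has a flow $F_{t,s}:Q\to Q$ in the $t$-direction. The first equation of (6.1), together with $Y(0,s)=0$, gives $\partial_sF_{t,s}=Y\circ F_{t,s}$.

We have $X=0$ for $s=0,1$, and $Y=0$ for $t=0,1$. Hence $F_{t,s}=\mathrm{id}_Q$ on the whole boundary of the square $I^2=[0,1]^2$.

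Fix $q\in Q$ and put $\gamma(t,s)=F_{t,s}(q)$. Evaluating $a$ and $b$ along $\gamma$, the second equation of (6.1) gives
$$\partial_t(b\circ\gamma)-\partial_s(a\circ\gamma)=-\omega(\partial_t\gamma,\partial_s\gamma).$$
Now $b=0$ for $t=0,1$, while $a=0$ for $s=0$ and $a=z(x)$ for $s=1$. Integrating over the square yields
$$z(x)=\int_{I^2}\gamma^*\omega.\tag{6.2}$$

*Step 3: the period is zero.* We use the cup-power argument of Hopf, as applied to evaluation maps by Gottlieb [Go]. The family $F$ descends to a continuous map
$$\bar F:S^2\times Q\to Q,\qquad S^2=I^2/\partial I^2,$$
whose restriction to $\{*\}\times Q$ is the identity.

Let $\lambda\in Z_x^*$ and $w=[\lambda\circ\omega]\in H^2(Q;\mathbb R)$. Let $\nu\in H^2(S^2;\mathbb R)$ be the orientation class. By the Künneth formula and (6.2),
$$\bar F^*w=1\times w+c\,\nu\times1,\qquad c=\lambda(z(x)).$$
Since $Q$ is finite-dimensional, there is a least $n\ge1$ with $w^n=0$. Using $\nu^2=0$, we get
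$$0=\bar F^*(w^n)=nc\;\nu\times w^{n-1}.$$
As $w^{n-1}\neq0$, it follows that $c=0$. Since $\lambda$ and $x$ were arbitrary, $z=0$. ∎

Step 3 applies to any 2-sphere in $\operatorname{Diff}(M)_0$ and any closed 2-form on $M$. So the primary periods of [SW2] always vanish.

## 7. Proof of Theorem C

**Step 1: the local group.** Diffeomorphisms are open in the Whitney $C^1$ topology, and composition and inversion of diffeomorphisms are continuous in it. We can therefore choose convex Whitney-$C^1$-open neighbourhoods $\mathcal U_0\subset\mathcal U\subset\mathcal U_1$ of $0$ in $\Gamma_c(A)$ such that $\mathcal U_1$ consists of small global bisections and
$$\mathcal U_0^{-1}\mathcal U_0\subset\mathcal U,\qquad\mathcal U^{-1}\mathcal U\subset\mathcal U_1.$$
These sets are also open in the usual locally convex topology of $\Gamma_c(A)$.

A smooth path $\sigma_t$ in $\mathcal U_1$ with $\sigma_0=0$ has a generator $\delta\sigma\in P$, given by
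$$(\delta\sigma)_t\circ\mathsf t\circ\sigma_t=\theta(\partial_t\sigma_t).$$
The product rule and (L3) give $\delta(\sigma\sigma')=\delta\sigma\bullet\delta\sigma'$.

Consider a two-parameter family $\sigma(t,s)$ with $\sigma(0,s)=0$, and let $\alpha$ and $\beta$ be given by the same formula in the $t$- and $s$-directions. Then $\partial_t\sigma=\alpha^R\circ\sigma$ and $\partial_s\sigma=\beta^R\circ\sigma$. Equality of mixed derivatives gives (2.1), so $\beta$ is the complement of $\alpha$.

Since $\mathcal U_1$ is convex, it follows that $[\delta\sigma]$ depends only on the endpoint $\sigma_1$. This defines a smooth map
$$j:\mathcal U_1\to\mathbb G,\qquad j(\sigma)=[\delta(t\mapsto t\sigma)].$$
For $\sigma,\sigma'\in\mathcal U$, the path $(t\sigma)^{-1}(t\sigma')$ lies in $\mathcal U_1$. Hence
$$j(\sigma)^{-1}j(\sigma')=j(\sigma^{-1}\sigma').\tag{7.1}$$

**Step 2: $j$ is injective on $\mathcal U$.** By (7.1), it suffices to show that $j(\tau)=1$ implies $\tau=0$ for $\tau\in\mathcal U_1$. By (P2) and (L3), $\operatorname{Ad}_\tau=\mathrm{id}$. By Lemma 2, $\tau$ is central and $\delta(t\tau)$ is the constant path $\tau$. Proposition 5 gives $\tau=0$.

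**Step 3: $j|_{\mathcal U}$ is a chart.** Let $\alpha_u$ be a smooth family with $[\alpha_{u_0}]=j(\sigma)$ and $\sigma\in\mathcal U$. Multiply it on the right by $\alpha_{u_0}^{-1}\bullet\delta(t\sigma)$. This does not change the classes $[\alpha_u]$, so we may assume $\alpha_{u_0}=\delta(t\sigma)$.

The flow line of $\alpha_{u_0}^R$ from $0_y$ is $t\sigma(y)$. For $u$ near $u_0$ and $y$ outside a fixed compact set, the flow line of $\alpha_u^R$ from $0_y$ is stationary. By compactness, for $u$ near $u_0$ all flow lines from the units exist up to time one. They form a smooth family $\sigma_{u,t}$ in $\mathcal U$ with $\delta\sigma_u=\alpha_u$. Thus $[\alpha_u]=j(\sigma_{u,1})$, as required.

The translates of $j|_{\mathcal U}$ now make $\mathbb G$ a manifold modelled on $\Gamma_c(A)$. The group operations preserve plots, so they are smooth.

The closure of $j(\mathcal U_0)$ lies in $j(\mathcal U_0)^{-1}j(\mathcal U_0)$, which lies in $j(\mathcal U)$ by (7.1). The nuclear space $\Gamma_c(A)$ has smooth bump functions, and those supported in $\mathcal U_0$ therefore extend smoothly by zero to $\mathbb G$. So smooth functions separate points, and $\mathbb G$ is a Hausdorff Lie group. Identify $T_1\mathbb G$ with $\Gamma_c(A)$ through $j$.

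**Step 4: logarithmic derivatives.** Let $\alpha(t,s)$ have complement $\beta$. We claim that
$$\text{the right logarithmic derivative of }s\mapsto[\alpha(\cdot,s)]\text{ is }\beta(1,s).\tag{7.2}$$
By (P1), right multiplication by a fixed path does not change the complement. So, at a given $s_0$, we may assume $\alpha(\cdot,s_0)=0$. Step 3 gives $\alpha(\cdot,s)=\delta\sigma_s$ with $\sigma_{s_0,t}=0$. By Step 1, $\beta(1,s_0)=\partial_s\sigma_{s,1}|_{s=s_0}$. This proves (7.2).

**Step 5: regularity, bracket and simple connectivity.** Let $\xi$ be a smooth curve in $\Gamma_c(A)$. The family $\alpha(t,s)=s\,\xi(st)$ has complement $t\,\xi(st)$. By (7.2), the curve
$$\operatorname{Evol}(\xi)(s)=[t\mapsto s\,\xi(st)]$$
starts at $1$ and has right logarithmic derivative $\xi$. Its value at $s=1$ is $[\xi]$, which depends smoothly on $\xi$. So $\mathbb G$ is regular and connected.

By (P1) and (7.2), the adjoint action of $[\alpha]$ on $T_1\mathbb G$ is $(\Phi_\alpha)_*$. Differentiating gives $\operatorname{ad}_\xi\eta=[\eta,\xi]$. So the bracket defined by right-invariant vector fields is the bracket of $\Gamma_c(A)$.

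Every loop in $\mathbb G$ is homotopic to a smooth one, since the charts are convex and each compact subset of $\Gamma_c(A)$ lies in a Fréchet subspace of sections with fixed compact support. A smooth loop at $1$ equals $\operatorname{Evol}(\xi)$, where $\xi$ is its logarithmic derivative. Then $[\xi]=1$, so there is a homotopy $\xi_r$ from $\xi$ to $0$. The loops $\operatorname{Evol}(\xi_r)$ contract the given loop.

For compact $M$, both $\Gamma(A)$ and $P$ are Fréchet spaces, where convenient smoothness is the usual smoothness [KM]. This proves part (1).

**Step 6: the holonomy groupoid.** By (P2), the formula $[\alpha]\cdot a=\Phi_\alpha(a)$ defines an action on $A$, covering an action on $M$. Both actions preserve plots, so they are smooth. The map
$$q:\mathbb G\ltimes M\to H,\qquad q([\alpha],x)=\operatorname{hol}(\alpha,x),$$
is a surjective morphism. By definition, the plots of $H$ are exactly the maps that lift locally through $q$.

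The group $\mathbb G$ acts smoothly and transitively on the source fibre $\mathsf s^{-1}(x)\subset H$ by $g\cdot k=q(g,\mathsf tk)\,k$. In the chart $j$, the orbit map of $1_x$ is
$$\sigma\longmapsto h(\sigma(x)).$$
This is a continuous linear surjection onto the finite-dimensional space $A_x$, followed by $h:V\cap A_x\to\mathsf s^{-1}(x)$. The latter is a submersion by Lemma 3. By equivariance, the orbit map is a submersion everywhere.

The stabilizer $\mathbb G_x$ of $1_x$ is closed. By Lemma 2,
$$j^{-1}(\mathbb G_x)\cap\mathcal U=\{\sigma\in\mathcal U:\sigma(x)\in Z_x\}.$$
So $\mathbb G_x$ is a Lie subgroup of finite codimension with the stated Lie algebra, and $\mathsf s^{-1}(x)=\mathbb G/\mathbb G_x$. ∎

## References

- [CF] M. Crainic, R. L. Fernandes, *Integrability of Lie brackets*, Ann. of Math. 157 (2003), 575–620.
- [CMS] A. Cabrera, I. Mărcuţ, M. A. Salazar, *On local integration of Lie brackets*, J. Reine Angew. Math. 760 (2020), 267–293.
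- [D] C. Debord, *Longitudinal smoothness of the holonomy groupoid*, C. R. Math. Acad. Sci. Paris 351 (2013), 613–616.
- [DK] J. J. Duistermaat, J. A. C. Kolk, *Lie Groups*, Springer, 2000.
- [F] R. L. Fernandes, *Lie algebroids, holonomy and characteristic classes*, Adv. Math. 170 (2002), 119–179.
- [GL] M. Gualtieri, S. Li, *Symplectic groupoids of log symplectic manifolds*, arXiv:1206.3674.
- [Go] D. H. Gottlieb, *Evaluation subgroups of homotopy groups*, Amer. J. Math. 91 (1969), 729–756.
- [JV] P. Joshi, J. Villatoro, *On the holonomy of Lie algebroids*, arXiv:2608.19399.
- [KM] A. Kriegl, P. W. Michor, *The Convenient Setting of Global Analysis*, AMS, 1997.
- [NR] N. K. Nair, P. G. Romeo, *On the bisections of a local Lie groupoid*, arXiv:2606.19208.
- [R] T. Rybicki, *A Lie group structure on strict groups*, Publ. Math. Debrecen 61 (2002).
- [SW1] A. Schmeding, C. Wockel, *The Lie group of bisections of a Lie groupoid*, arXiv:1409.1428.
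- [SW2] A. Schmeding, C. Wockel, *(Re)constructing Lie groupoids from their bisections and applications to prequantisation*, arXiv:1506.05415.
- [TZ] N. Tribouillard, M. Zambon, *Holonomy groupoids of singular subalgebroids in the non-integrable case*, arXiv:2611.18160.
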